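\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vE}{\mathcal E}

\begin{document}

\title[Toral eigenfunctions on curved hypersurfaces]
{A short proof of the uniform bounds for toral eigenfunctions
on smooth curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the flat torus of dimension two or three, the $L^2$-norm of a
high-frequency eigenfunction on a smooth hypersurface of non-zero curvature
is comparable to its $L^2$-norm on the torus. We give a short proof of this
theorem of Bourgain and Rudnick. The proof does not require real analyticity,
and it uses no equidistribution theorem for lattice points on spheres.
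\end{abstract}

\maketitle

\section{Introduction and statements}

Consider an $L^2$-normalized Laplace eigenfunction of frequency $\lambda$ on
a compact Riemannian surface. By the work of Burq, G\'erard and Tzvetkov
\cite{BGT}, its $L^2$-norm along a fixed curve is $O(\lambda^{1/4})$, and is
$O(\lambda^{1/6})$ if the geodesic curvature never vanishes. Spherical
harmonics attain both exponents. For higher dimensions see \cite{BGT,Hu}.

On the torus $\TT^d=\R^d/\Z^d$ much more is true. An eigenfunction with
eigenvalue $4\pi^2\lambda^2$ has the form
\[
 \varphi(x)=\sum_{n\in\vE}a_ne(n\cdot x),\qquad
 \vE=\Z^d\cap\lambda S^{d-1},\quad e(t)=e^{2\pi it},
\]
and Bourgain and Rudnick announced the following result in \cite{BR1}.

\begin{theorem}\label{main}
Suppose that $d\in\{2,3\}$ and that $\Sigma\subset\TT^d$ is a compact
$C^\infty$ hypersurface, possibly with boundary, whose Gauss--Kronecker
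curvature is nowhere zero. Then for some positive constants $c,C,\Lambda$
depending only on $\Sigma$,
\[
 c\|\varphi\|_2\le\|\varphi\|_{L^2(\Sigma)}\le C\|\varphi\|_2
\]
for every eigenfunction $\varphi$ of frequency $\lambda>\Lambda$.
\end{theorem}

Either sign of the curvature is allowed. Some hypothesis of this kind is
needed, because a coordinate hyperplane lies in the nodal sets of
eigenfunctions of arbitrarily high frequency.

The case $d=2$ is proved in \cite{BR1}. The proof for $d=3$ appeared in
\cite{BR2}, where it takes up Sections 2--9 and $\Sigma$ is assumed to be real
analytic. It relies on a Diophantine bound for lattice points in caps, on the
mean-square equidistribution of $\vE$ in caps of size $\sqrt\lambda$ (a
consequence of Linnik's basic lemma, or of Siegel's mass formula), and on a
reduction to a one-dimensional bilinear sum. Recently Demeter \cite{De} proved
the upper bound for the paraboloid in $\TT^4$. He remarks that his normal band
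decomposition simplifies the proof of the upper bound for $d=3$, but he does
not consider the lower bound. We know of no earlier proof of the full
statement for $C^\infty$ surfaces.

Here we prove both bounds together. Apart from textbook results (stationary
phase, the divisor bound, Minkowski's first theorem, Schur's test and
Riesz--Thorin interpolation), the argument is self-contained. There are three
main simplifications.
\begin{enumerate}
\item Equidistribution is replaced by the elementary fact that most points of
$\vE$ are $\lambda^{3/10}$ away from all the others. This suffices because
regions where the points crowd together can be handled by a second moment.
\item The bilinear sum is estimated directly in two dimensions, by a second
and a fourth moment. Both come from one explicit Gaussian integral.
\item To show that the phase is non-linear, we fix the point of $\Sigma$ and
vary the frequency. The non-linearity is then detected by a quartic form,
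which is visibly non-zero at suitable frequencies tangent to $\Sigma$. No
analyticity is needed for this.
\end{enumerate}

We keep the framework of \cite{BR1,BR2}: the argument for $d=2$, the sorting
of pairs of frequencies by distance, and the idea that a biquadratic term in
the phase produces cancellation. Slicing a cap by well-chosen lattice planes
is also from \cite{BR2}, and the planes are chosen by the geometry of numbers
in \cite{ZZ,De}. The use of a fourth moment is in the spirit of the additive
energy approach to the fractal uncertainty principle of Dyatlov and Zahl
\cite{DZ}; see also Cohen and Dyatlov \cite{CD} for non-linear phases in one
dimension. We do not address the results of \cite{BR1} for $d\ge4$.

Implied constants may depend on $\Sigma$ and on an arbitrary $\epsilon>0$, and
$\lambda$ is always large.

\section{Circles, and the proof for $d=2$}

We first localize. After a permutation of the coordinates, $\Sigma$ is locally
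a graph
\[
 x(y)=(y,g(y)),\qquad y\in\Omega,
\]
over a closed ball $\Omega\subset\R^{d-1}$ on which $\nabla g$ is injective
and the Hessian $g''$ is invertible. (Extend $\Sigma$ slightly beyond its
boundary.) Let $\mu$ be a probability measure on such a graph, with a smooth
density supported over the interior of $\Omega$, and put
$\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$. Surface measure on $\Sigma$
dominates a multiple of one such measure and is dominated by a finite
combination of them. So it is enough to prove that
\begin{equation}\label{goal}
 \int|\varphi|^2d\mu=\sum_{m,n\in\vE}a_m\overline{a_n}\,\widehat\mu(m-n)
 \asymp\sum_{n\in\vE}|a_n|^2 .
\end{equation}

Let $\nu(y)=(-\nabla g(y),1)$ be the normal. Define $h(\xi)=\xi\cdot x(y)$ for
$\xi=t\nu(y)$ with $t\ne0$ and $y\in\Omega$, and set $h=0$ elsewhere. Since
$\nu\cdot dx=0$, we have
\begin{equation}\label{gradh}
 \nabla h(t\nu(y))=x(y).
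\end{equation}
Stationary phase (\cite{Herz}, \cite[\S7.7]{Ho}) gives, for $|\xi|\ge1$,
\begin{equation}\label{sp}
 \widehat\mu(\xi)=A(\xi)e(h(\xi))+O(|\xi|^{-(d+1)/2}),
 \qquad \widehat\mu(\xi)\ll|\xi|^{-(d-1)/2}.
\end{equation}
Here $A$ is smooth away from $0$ and positively homogeneous of degree
$-(d-1)/2$, and it vanishes unless $\xi=t\nu(y)$ with $y$ in the support of
the density.

The next lemma is well known; see for instance \cite[Lemma 4]{HZ}.

\begin{lemma}\label{circle}
A circle of radius $R$ in $\R^3$ contains $O((1+R)^\epsilon)$ points of $\Z^3$.
\end{lemma}

\begin{proof}
We may assume that it contains three lattice points $0,v,w$. Put
$k=v\times w$. The center $c$ satisfies $2c\cdot v=|v|^2$, $2c\cdot w=|w|^2$
and $c\cdot k=0$, so $2|k|^2c\in\Z^3$. For a lattice point $n$ on the circle
let $n'=2|k|^2(n-c)$. The integers $s=n'\cdot v$ and $t=n'\cdot(k\times v)$
determine $n$, and
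\[
 t^2+|k|^2s^2=|k|^2|v|^2|n'|^2=:N,
\]
where $N\ll(1+R)^{O(1)}$ does not depend on $n$. An imaginary quadratic field
has at most six units, and no more ideals of norm $N$ than $N$ has divisors.
Hence there are $O(N^\epsilon)$ solutions.
\end{proof}

\begin{proposition}\label{concyclic}
Let $Z\subset\Z^d$ lie on a circle of radius $R$. If $d=2$, assume that $R$ is
sufficiently large. Then, with constants depending only on $\mu$,
\[
 \int\Big|\sum_{n\in Z}a_ne(n\cdot x)\Big|^2d\mu\asymp\sum_{n\in Z}|a_n|^2 .
\]
\end{proposition}

\begin{proof}
The support of $\mu$ is not contained in a countable union of parallel
hyperplanes, so $|\widehat\mu(\xi)|<1$ for $\xi\ne0$. As $\widehat\mu$ decays,
$|\widehat\mu|\le1-\gamma$ on $\Z^d\setminus\{0\}$ for some $\gamma>0$.

Following Jarn\'ik \cite{Ja}, note that a triangle with vertices in $Z$ has
area at least $1/2$, so the product of its sides is at least $2R$. Thus each
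$m\in Z$ has at most one other point of $Z$ at distance less than $R^{1/3}$.
By \eqref{sp} and Lemma~\ref{circle},
\[
 \sum_{n\in Z,\ n\ne m}|\widehat\mu(m-n)|\le1-\gamma+O(R^{\epsilon-1/6})
 \le1-\gamma/2
\]
once $R\ge R_0$. The eigenvalues of the matrix $(\widehat\mu(m-n))_{m,n\in Z}$
then lie in $[\gamma/2,2]$.

Now let $d=3$ and $R<R_0$. Up to translation there are finitely many sets $Z$,
so it suffices to show that each of these matrices is positive definite.
Suppose that $0\in Z$ and that $f=\sum_{n\in Z}a_ne(n\cdot x)$ vanishes on an
open piece of the graph. The function $f$ is constant in the direction $k$
normal to the plane of $Z$. Since the Gauss map is open, $k$ is transverse to
that piece at some point. So $f$ vanishes on an open subset of $\R^3$, and
hence identically.
\end{proof}

For $d=2$ we take $Z=\vE$ and obtain \eqref{goal}.

\section{The three-dimensional case}

\subsection{Lattice points on the sphere}
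By a cap of radius $r$ we mean the set of points of a sphere within distance
$r$ of one of its points.

\begin{lemma}\label{caps}
\textup{(i)} The points of $\vE$ in a cap of radius $r$ lie on at most
$1+5r(r/\lambda)^{1/3}$ planes. Hence their number is
$O\big(\lambda^\epsilon(1+r(r/\lambda)^{1/3})\big)$, and
$\#\vE\ll\lambda^{1+\epsilon}$.

\textup{(ii)} All but $O(\lambda^{9/10+\epsilon})$ points of $\vE$ are at
distance more than $\lambda^{3/10}$ from every other point of $\vE$.
\end{lemma}

\begin{proof}
(i) The cap lies in a box with sides $2r$, $2r$, $r^2/(2\lambda)$. Put
$t=(r/\lambda)^{1/3}$. By Minkowski's theorem there is a non-zero $k\in\Z^3$
whose components along these three sides are at most $t$, $t$, $t^{-2}$ in
absolute value. The integer $k\cdot n$ varies by at most $5rt$ on the cap.
Apply Lemma~\ref{circle} in each plane $k\cdot n=\mathrm{const}$.

(ii) There are $O(\lambda^{9/10})$ vectors $u\in\Z^3$ with
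$0<|u|\le\lambda^{3/10}$. If $n$ and $n+u$ both belong to $\vE$, then $n$ lies
in the plane $2n\cdot u+|u|^2=0$, and Lemma~\ref{circle} applies again.
\end{proof}

Join two points of $\vE$ if their distance is at most $\lambda^{1/5}$, and call
the connected components \emph{clusters}. By (i), the points of $\vE$ within
$\lambda^{2/9}$ of a given $m\in\vE$ are coplanar, and there are
$O(\lambda^\epsilon)$ of them. A path from $m$ cannot leave this cap without
visiting $\gg\lambda^{1/45}$ of these points. So the cluster of $m$ is
contained in the cap. In particular, \emph{each cluster lies on a circle}.

\subsection{Exponential sums on the sphere}
Fix a smooth function $\omega:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and
to $1$ on $[2,\infty)$. For $m,n\in\vE$ put
\[
 K(m,n)=\omega(\lambda^{\delta-1}|m-n|)\,\widehat\mu(m-n).
\]

\begin{proposition}\label{far}
If $\delta>0$ is a small enough absolute constant, then
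\[
 \sum_{m,n\in\vE}a_mb_nK(m,n)\ll\lambda^{1-2\delta}
 \qquad\text{whenever } |a_m|,|b_n|\le1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} for $d=3$, given Proposition~\ref{far}]
Write the matrix $(\widehat\mu(m-n))$ as $G_0+G_1+K$, where $G_0$ consists of
the entries with $m,n$ in the same cluster. By Proposition~\ref{concyclic},
the quadratic form of $G_0$ is comparable to $\sum|a_n|^2$. It remains to show
that the $\ell^2$ operator norms of $G_1$ and $K$ tend to zero.

The entries of $G_1$ are $O(|m-n|^{-1})$ and vanish unless
$\lambda^{1/5}<|m-n|\le2\lambda^{1-\delta}$. Schur's test and
Lemma~\ref{caps}(i), summed over dyadic $r$ in this range, give
\[
 \|G_1\|\ll\lambda^\epsilon\sum_r\big(r^{-1}+(r/\lambda)^{1/3}\big)
 \ll\lambda^{\epsilon-\delta/3}.
\]
The entries of $K$ are $O(\lambda^{\delta-1})$, so by the Riesz--Thorin theorem
\[
 \|K\|^2\le\|K\|_{\ell^1\to\ell^\infty}\|K\|_{\ell^\infty\to\ell^1}
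 \ll\lambda^{\delta-1}\lambda^{1-2\delta}=\lambda^{-\delta}.\qedhere
\]
\end{proof}

The trivial bound in Proposition~\ref{far} is $\lambda^{1+\delta+\epsilon}$, so
any fixed power saving will do. We first obtain one for a model sum.

\subsection{A bilinear estimate}
A \emph{biquadratic form} is a real polynomial $B(p,q)$ on $\R^2\times\R^2$
that is homogeneous of degree two in $p$ and of degree two in $q$. Let $\|B\|$
be the largest absolute value of its coefficients.

\begin{proposition}\label{model}
Let $1\le L\le\beta^{1/2}$, let $X,Y$ be $(L/\beta)$-separated subsets of the
unit disc in $\R^2$, and let $B$ be a biquadratic form with $\|B\|\le L$. For
$|a_p|\le1$ and $0<\eta<1$ we have, with an absolute implied constant,
\[
 \sum_{q\in Y}\Big|\sum_{p\in X}a_pe\big(\beta p\cdot q+B(p,q)\big)\Big|
 \ll\eta(\#X+\beta)(\#Y+\beta)+\frac{\eta^{-12}\beta^2}{(1+\|B\|)^{1/4}} .
\]
\end{proposition}

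\begin{proof}
By continuity we may assume $B\ne0$. Put $\rho=(1+\|B\|)^{-1/4}$, so that
$1/(2L)\le\rho\le1$. For a subset $X'\subset X$ with $N\ge1$ points, write
\[
 F(q)=\sum_{p\in X'}a_pe\big(\beta p\cdot q+B(p,q)\big),\qquad
 I_k=\int_{\R^2}|F(q)|^{2k}e^{-\pi|q|^2}dq\quad(k=1,2).
\]

\emph{Step 1: from sums to moments.} Suppose that $X'$ has diameter at most
$2\sigma$, where $\rho\le\sigma\le1$. Dividing $F$ by one of its exponentials,
we see that $|F|$ has Lipschitz constant $O(\sigma\beta N)$ on $|q|\le2$. So if
$q\in Y$ and $|F(q)|>\eta N$, then $|F|>\eta N/2$ on the disc of radius
$c\eta/(\sigma\beta)$ about $q$. For small $c$ these discs are disjoint, so
there are $O\big((\sigma\beta/\eta)^2(\eta N)^{-2k}I_k\big)$ such points $q$.
Since $|F|\le N$,
\begin{equation}\label{moments}
 \sum_{q\in Y}|F(q)|\ll\eta N\#Y+\eta^{-2k-2}\sigma^2\beta^2N^{1-2k}I_k .
\end{equation}

To compute the moments, let $M$ be a real symmetric $2\times2$ matrix with
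$\|M\|\ll L$. Let $\theta_j$ be its eigenvalues and $w_j$ the coordinates of
$w\in\R^2$ in an orthonormal eigenbasis. Then, with $\tau=\beta|w|/L$,
\begin{equation}\label{gauss}
\begin{split}
 \Big|\int e(\beta w\cdot q+Mq\cdot q)\,e^{-\pi|q|^2}dq\Big|
 &=\prod_{j=1}^2\frac{\exp\big(-\pi\beta^2w_j^2/(1+4\theta_j^2)\big)}
 {(1+4\theta_j^2)^{1/4}}\\
 &\ll(1+\|M\|)^{-1/2}e^{-c\tau^2}.
\end{split}
\end{equation}
By separation, the sum of $(1+\tau)e^{-c\tau^2}$ over $w$ in any translate of
$X$ is $O(1)$.

\emph{Step 2: crowded squares.} Expanding $|F|^2$ and using \eqref{gauss} gives
$I_1\ll N$. Partition the plane into squares of side $\rho$, and call a square
\emph{crowded} if it contains at least $\eta^{-5}\rho^2\beta$ points of $X$. If
$X'$ is the part of $X$ in a crowded square, then \eqref{moments} with $k=1$
and $\sigma=\rho$ gives
\[
 \sum_{q\in Y}|F(q)|\ll\eta N\#Y+\eta^{-4}\rho^2\beta^2\le\eta N(\#Y+\beta).
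\]
So all the crowded squares together contribute $O(\eta\#X(\#Y+\beta))$.

\emph{Step 3: the other points.} Now let $X'$ be the rest of $X$. Then
$N\ll\eta^{-5}\beta$, and every strip of width $2\rho$ contains
$O(\eta^{-5}\rho\beta)$ points of $X'$. We may assume $N\ge\eta\beta$, as
otherwise $X'$ contributes at most $\eta\beta\#Y$.

Expanding $|F|^4$ gives one integral \eqref{gauss} for each quadruple
$p_1,\dots,p_4\in X'$, with $w=p_1-p_2-p_3+p_4$ and
\[
 Mq\cdot q=B(p_1,q)-B(p_2,q)-B(p_3,q)+B(p_4,q).
\]
Choose a monomial $q_iq_j$ whose coefficient in $B$, written as
$\frac12Hp\cdot p$ with $H$ symmetric, satisfies $\|H\|\asymp\|B\|$. With
$u=p_2-p_1$ and $v=p_3-p_1$, the coefficient of this monomial in $Mq\cdot q$ is
$Hu\cdot v+O(L|w|)$. Also $L|w|\le\tau$, because $L^2\le\beta$. Hence
$1+|Hu\cdot v|\ll(1+\|M\|)(1+\tau)$, and summing over $p_4$ yields
\[
 I_2\ll\sum_{p_1,p_2,p_3\in X'}(1+|Hu\cdot v|)^{-1/2}.
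\]
If $|Hu|\le\rho\|H\|$, then $p_2$ lies in a strip of width $2\rho$ determined
by $p_1$. If $|Hu|>\rho\|H\|$ but $|Hu\cdot v|\le\rho^2\|H\|$, then $p_3$ lies
in a strip of width $2\rho$ determined by $p_1,p_2$. Each of the other terms is
at most $(1+\rho^2\|H\|)^{-1/2}\ll\rho$. Therefore
\[
 I_2\ll\eta^{-5}\rho\beta N^2+\rho N^3\ll\eta^{-5}\rho\beta N^2 .
\]
Finally, \eqref{moments} with $k=2$ and $\sigma=1$ gives
\[
 \sum_{q\in Y}|F(q)|\ll\eta N\#Y+\eta^{-11}\rho\beta^3/N
 \le\eta\#X\#Y+\eta^{-12}\rho\beta^2.\qedhere
\]
\end{proof}

\subsection{The phase}
From now on $m,n$ denote points of the \emph{unit} sphere $S^2$. We write
$U\lesssim V$ for $|U|\ll\lambda^{O(\delta)}V$, where the constant in the
exponent is absolute. Put
\[
 \alpha=\lambda^{-6/25},\qquad W(\xi)=\omega(\lambda^\delta|\xi|)A(\xi),\qquad
 \mathcal P=\{(m_0,n_0)\in S^2\times S^2:W(m_0-n_0)\ne0\}.
\]

\begin{lemma}\label{phase}
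To each $(m_0,n_0)\in\mathcal P$ one can attach a biquadratic form $B$ with
$\|B\|\lesssim1$, and maps $m\mapsto p$ and $n\mapsto z$ from the caps of
radius $\alpha$ about $m_0$ and $n_0$ into $\R^2$, with the following
properties.

\textup{(i)} We have $|p|,|z|\lesssim\alpha$, $|m-\tilde m|\lesssim|p-\tilde p|$
and $|n-\tilde n|\lesssim|z-\tilde z|$. Moreover, for some real functions
$h_1,h_2$,
\[
 h(m-n)-h_1(m)-h_2(n)-p\cdot z-B(p,z)\lesssim\alpha^5 .
\]

\textup{(ii)} For $\tau>0$, the set of $(m_0,n_0)\in\mathcal P$ with
$\|B\|\le\tau$ has measure $O(\tau^{1/8})$.
\end{lemma}

Up to normalization, $B$ is the cross-curvature of $h(m-n)$ familiar from
optimal transport \cite{KM}. We need nothing from that theory.

\begin{proof}
(i) We have $|m_0-n_0|\ge\lambda^{-\delta}$, and $m_0-n_0$ is parallel to
$\nu(y_0)$ for some $y_0$ in a fixed compact subset of the interior of
$\Omega$. In particular, the derivatives of $h$ that occur below are
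$\lesssim1$. Parametrize the points $n$ near $n_0$ by
\begin{equation}\label{reflect}
 n=m_0-t\nu(y),\qquad t=\frac{2m_0\cdot\nu(y)}{|\nu(y)|^2}.
\end{equation}
By \eqref{gradh}, the inverse map is given by $x(y)=\nabla h(m_0-n)$. Let $P$
be the orthogonal projection onto $m_0^\perp\cong\R^2$, and put
\[
 s=Pm,\qquad z=P\big(x(y)-x(y_0)\big).
\]
The Jacobian of $y\mapsto z$ at $y_0$ has absolute value
$|m_0\cdot\nu(y_0)|\ge\frac12|m_0-n_0|\ge\frac12\lambda^{-\delta}$. By the
inverse function theorem, $z$ is a coordinate for $n$ on a neighborhood of size
$\lambda^{-O(\delta)}$, and the derivatives of order at most five of both
$n\mapsto z$ and $z\mapsto n$ are $\lesssim1$. This gives the claims about $z$.

Since $m=s+\sqrt{1-|s|^2}\,m_0$, the function
\[
 \Psi(s,z)=h(m-n)-h(m_0-n)-s\cdot\big(x(y_0)+z\big)
\]
satisfies $\Psi(0,z)=0$ and $\nabla_s\Psi(0,z)=0$ for all $z$. Let $B(s,z)$ be
the part of bidegree $(2,2)$ in its Taylor series at the origin. Taylor's
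formula, first in $z$ and then in $s$, gives
\[
 \Psi(s,z)-\Psi(s,0)-\nabla_z\Psi(s,0)\cdot z-B(s,z)
 \lesssim|s|^2|z|^3+|s|^3|z|^2\lesssim\alpha^5 .
\]
Put $p=s+\nabla_z\Psi(s,0)$. For $|s|\le\alpha$ the second summand is
$\lesssim\alpha^2$ and its derivative is $\lesssim\alpha$. Hence
$|p-\tilde p|\ge\frac12|s-\tilde s|$ and $B(s,z)-B(p,z)\lesssim\alpha^5$. This
proves (i), with $h_1(m)=s\cdot x(y_0)+\Psi(s,0)$ and $h_2(n)=h(m_0-n)$.

(ii) Write $m_0=(m',m_3)\in\R^2\times\R$. Let $v'$ be $m'$ rotated through a
right angle, so that $v=(v',0)\in m_0^\perp$. Differentiating \eqref{gradh} in
the direction $v$ gives
\[
 h''(t\nu(y))v\cdot v=-t^{-1}g''(y)^{-1}v'\cdot v'.
\]
In view of \eqref{reflect}, the part of $\Psi(\cdot,z)$ of degree two in $s$
takes at $s=v$ the value
\[
 \tfrac12h''(m_0-n)v\cdot v-\tfrac12|v|^2m_0\cdot x(y)
 =-\tfrac14f(y)-\tfrac12|v|^2m_0\cdot x(y),
\]
where
\[
 f=Q/\ell,\qquad Q(y)=|\nu(y)|^2\,g''(y)^{-1}v'\cdot v',\qquad
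 \ell(y)=m_0\cdot\nu(y).
\]
By the definition of $B$, this value is an affine function of $z$, plus
$B(v,z)$, plus terms of order three in $z$. As $z$ is affine in $x(y)$, the
function $f(y)+4B(v,z)$ agrees to second order at $y_0$ with an affine function
of $(y,g(y))$. Taking Hessians in $y$, we see that $f''(y_0)$ is within
$O(\|B\|)$ of a multiple of $g''(y_0)$. Define
\[
 D(m_0,y)=\ell(y)^3f''(y)\wedge g''(y),
\]
where $\wedge$ is the cross product on the three-dimensional space of symmetric
$2\times2$ matrices. We have shown that
\begin{equation}\label{DB}
 |D(m_0,y_0)|\ll\|B\| .
\end{equation}

Now fix $y\in\Omega$ and let $m_0$ vary in $\R^3$. Since $Q$ is quadratic and
$\ell$ is linear in $m_0$, the components of $D$ are quartic forms in $m_0$. On
the plane $\ell=0$ we have
\[
 \ell^3f''=2Q\,\nabla\ell\otimes\nabla\ell,\qquad\nabla\ell=-g''m'.
\]
Choose $m'$ so that $Q\ne0$, and then $m_3$ so that $\ell=0$. The matrix
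$\ell^3f''$ then has rank one, whereas $g''$ has rank two, so $D\ne0$. By
compactness, there is $c>0$ such that for every $y\in\Omega$ some component of
$D(\cdot,y)$ exceeds $c$ in absolute value at some point of $S^2$.

On each great circle through that point, this component is a trigonometric
polynomial of degree at most four. Factoring the corresponding polynomial of
degree at most eight shows that it is $O(\tau)$ only on a set of length
$O(\tau^{1/8})$. Integrating over the great circles and over $y$, we find that
the set of $(m_0,y)\in S^2\times\Omega$ with $|D|\ll\tau$ has measure
$O(\tau^{1/8})$. The map $y\mapsto n$ in \eqref{reflect} is Lipschitz,
uniformly in $m_0$. So (ii) follows from \eqref{DB}.
\end{proof}

\subsection{Proof of Proposition~\ref{far}}
Discard the exceptional points in Lemma~\ref{caps}(ii). This changes the sum by
$\lesssim\lambda^{9/10}$. Dividing the remaining points by $\lambda$ gives a
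$\lambda^{-7/10}$-separated set $\vE'\subset S^2$ with $\#\vE'\lesssim\lambda$.
The error term in \eqref{sp} contributes $\lesssim1$, and the main term
contributes $\lambda^{-1}S$, where
\[
 S=\sum_{m,n\in\vE'}a_mb_nW(m-n)e(\lambda h(m-n)).
\]

Let $C(m_0)$ be the set of points of $\vE'$ within $\alpha$ of $m_0\in S^2$,
and let $S(m_0,n_0)$ be the part of $S$ with $m\in C(m_0)$ and $n\in C(n_0)$.
Every cap of radius $\alpha$ has area $\pi\alpha^2$, so
\begin{equation}\label{average}
 S=\frac1{(\pi\alpha^2)^2}\iint S(m_0,n_0)\,dm_0\,dn_0,\qquad
 \int\#C(m_0)\,dm_0\lesssim\lambda\alpha^2 .
\end{equation}
The function $W$ and its gradient are $\lesssim1$. We may therefore replace
$W(m-n)$ by $W(m_0-n_0)$ in $S(m_0,n_0)$, at a total cost of
$\lesssim\alpha\lambda^2$. Only pairs $(m_0,n_0)\in\mathcal P$ then remain. For
these we insert Lemma~\ref{phase}(i), at a total cost of
$\lesssim\lambda\alpha^5\cdot\lambda^2=\lambda^{2-1/5}$, and absorb
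$e(\lambda h_1)$ and $e(\lambda h_2)$ into the coefficients.

Choose $r$ with $\alpha\le r\lesssim\alpha$ such that $|p|,|z|\le r$. In the
variables $p/r$ and $z/r$, the phase is that of Proposition~\ref{model}, with
$\beta=\lambda r^2\ge\lambda^{13/25}$ and with the form $\lambda r^4B$. This
form has norm $\lesssim\lambda\alpha^4=\lambda^{1/25}$, and both sets of points
are separated by at least
\[
 \lambda^{-7/10-O(\delta)}/r\ge\lambda^{3/50-O(\delta)}/\beta .
\]
For small $\delta$, the hypotheses of Proposition~\ref{model} therefore hold
with $L=\lambda^{1/20}$. Applying it and integrating by means of
\eqref{average}, we obtain
\[
 \lambda^{-2}S\lesssim\lambda^{-1/5}+\eta+\eta^{-12}
 \iint_{\mathcal P}\big(1+\lambda^{1/25}\|B\|\big)^{-1/4}\,dm_0\,dn_0 .
\]
By Lemma~\ref{phase}(ii) with $\tau=\lambda^{-1/50}$, the integral is
$O(\lambda^{-1/400})$. Taking $\eta=\lambda^{-1/5200}$, we conclude that the sum
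in Proposition~\ref{far} is $O(\lambda^{1-1/5200+O(\delta)})$. For small enough
$\delta$ this is $O(\lambda^{1-2\delta})$, which completes the proof of the
proposition and of Theorem~\ref{main}.\qed

\end{document}
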